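# The optimal uniqueness class for nonnegative solutions of the porous medium equation on hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vázquez asked for the optimal class of uniqueness for nonnegative solutions of $u_t=\Delta u^m$, $m>1$, on hyperbolic space. We show that the growth condition $u^{m-1}\le CF(r)$ defines a uniqueness class if and only if $\int^\infty dr/F(r)=\infty$. The condition may be weakened to an integrated one, and the data may be Radon measures. The proof rests on a principle valid on every complete manifold: a nonnegative solution is the minimal one exactly when it dominates no nontrivial solution with zero datum. We also extend the Dahlberg–Kenig uniqueness theorem, with no growth condition, to all complete manifolds of nonnegative Ricci curvature.

## 1. Introduction

Let $M$ be a complete, connected, noncompact Riemannian manifold. Fix $o\in M$ and write $r=d(o,\cdot)$ and $B_R=B(o,R)$. Let $m>1$, $m'=m/(m-1)$ and $0<T\le\infty$.

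Let $\mu\ge0$ be a Radon measure. A *solution on $(0,T)$ with datum $\mu$* is a continuous function $u\ge 0$ on $M\times(0,T)$ such that $u^m\in L^1_{\rm loc}(M\times[0,T))$ and

$$\int_0^T\!\!\int_M (u\phi_t+u^m\Delta\phi)+\int_M\phi(\cdot,0)\,d\mu=0\qquad\text{for all }\phi\in C_c^\infty(M\times[0,T)).\tag{1}$$

A *null solution* is a solution with datum $0$. A *uniqueness class* is a set of solutions that contains at most one solution for each datum.

### Previous results

Nonnegative solutions of the heat equation are determined by their data on $\mathbb R^n$ (Widder's theorem), and more generally when the Ricci curvature is bounded below [LY]. For the porous medium equation on $\mathbb R^n$, the same was proved by Dahlberg and Kenig [DK], building on [AC, BCP, P]. A weighted Euclidean version was obtained recently in [GMPS].

Vázquez [V1] discovered that this fails on hyperbolic space $\mathbb H^n$. In the half-space model, with height $y$, the formula

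$$u^{m-1}=\frac{(\log(t^\gamma y))_+}{m(n-1)t},\qquad \gamma=\frac1{(m-1)(n-1)},$$

defines a null solution. For each fixed $t>0$ it satisfies $u^{m-1}=O(r)$, but $\int_0^t u^m\,ds$ grows like $e^{(n-1)r}$ along a ray. In item (vii) of the final comments of [V1], he posed the problem of "finding the optimal class of uniqueness for nonnegative solutions of the Cauchy Problem" on $\mathbb H^n$.

To my knowledge, the best results so far are the following.

* Grillo, Muratori and Punzo [GMP1] proved uniqueness on $\mathbb H^n$ when $|u|^{m-1}\le C(1+r)$. In [GMP2] they treated finite measures, within a class of finite-mass solutions.
* Muratori and Punzo [MP], and later [GMP3], treated other curvature bounds on Cartan–Hadamard manifolds. On $\mathbb H^n$ the admissible growth remains linear.
* Bounded solutions are unique exactly on stochastically complete manifolds [GIMP].
* Under $\mathrm{Ric}\ge0$ and further volume assumptions, [GMoP] constructs solutions for data integrable against the Green function. I know of no unrestricted uniqueness theorem for $\mathrm{Ric}\ge 0$.

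On $\mathbb H^n$, therefore, the whole range between linear and exponential growth was open.

### New results

Throughout, $F:[0,\infty)\to[1,\infty)$ is nondecreasing. Let $\mathcal U_F$ be the set of solutions on $(0,T)$ such that for every $t<T$ there is a constant $C$ with

$$\frac1{|B(x,1)|}\int_0^{t}\!\!\int_{B(x,1)}u^m\le C\,F(r(x))^{m'}\qquad\text{for all }x\in M.$$

**Theorem 1.** *Let $M=\mathbb H^n$, $n\ge2$.*

*(a) If $\int_0^\infty dr/F=\infty$, then $\mathcal U_F$ is a uniqueness class. This holds on every $M$ with Ricci curvature bounded below.*

*(b) If $\int_0^\infty dr/F<\infty$, there is a null solution $z$ on $(0,\infty)$ with $z^{m-1}\le F(r)$ that is nontrivial on every interval $(0,t)$. Moreover, every datum that has a solution in $\mathcal U_F$ has infinitely many.*

Solutions with $u^{m-1}\le CF(r)$ belong to $\mathcal U_{F(\cdot+1)}$, so the same criterion is necessary and sufficient for pointwise classes. For example, uniqueness holds for $u^{m-1}=O(r\log r)$ and fails for $u^{m-1}=O(r\log^{1+\varepsilon}r)$.

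**Theorem 2.** *Suppose that $\mathrm{Ric}\ge0$ or, more generally, that $M$ satisfies volume doubling and the scale-invariant $L^2$ Poincaré inequality. Then any two solutions on $(0,T)$ with the same datum coincide.*

The next theorem identifies the largest uniqueness class without reference to growth rates. Call a solution $u$ on $(0,T)$ *pure* if the only null solution $z\le u$ on $(0,T)$ is $z=0$. Call a set of solutions *solid* if, together with $u$, it contains every solution $v\le u$, whatever the datum of $v$.

**Theorem 3.** *On any $M$, a datum that has a solution on $(0,T)$ has exactly one pure solution. It lies below every other solution with that datum.*

*Consequently, a solid set is a uniqueness class if and only if it contains no nonzero null solution. The pure solutions form the largest solid uniqueness class.*

We also need a criterion for solutions of either sign, for which $u^m$ means $|u|^{m-1}u$.

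**Theorem 4.** *Let $T<\infty$. Let $u,v$ be measurable functions satisfying (1) with the same datum, possibly signed, and suppose $|u|^{m-1},|v|^{m-1}\le F(r)$. Put $L(r)=\log F(r)+\log(e+|B_r|)$. If*

$$\int_1^\infty\frac{r\,dr}{F(r)L(r)}=\infty,\tag{2}$$

*then $u=v$ almost everywhere.*

Condition (2) holds when $\log|B_r|=O(r^2)$ and $F=O(\log r)$. As a by-product, this settles the uniqueness question left open in [MP] and partly answered in [GMP3].

### Method

The starting point is the idea of [MP]. One views the difference of two solutions through a linear equation with an unbounded coefficient, adapts a Gaussian weight to that coefficient, and plays its decay against the volume growth. We do this one scale at a time and add up the time steps, as Täcklind and Grigor'yan did for the heat equation (see [G]). This gives Theorem 4.

We also use the separable blow-up barriers of [GMP1, MP], applied to $\int_0^t u^m$ instead of $u$. The main new ingredients are the convexity argument behind Theorem 3, the passage from integrated to pointwise bounds in Lemma 7, and solutions whose mass enters through a Cantor set at infinity.

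## 2. Preliminaries

Fix an exhaustion of $M$ by smooth bounded domains $o\in\Omega_1\Subset\Omega_2\Subset\cdots$. We use two standard local facts. See [Di, A, DaK, V2], and [GIMP] for the comparison principle on manifolds.

**(S1)** On a cylinder $\Omega_j\times(s,t)$, continuous nonnegative data on the parabolic boundary determine a unique nonnegative distributional solution that is continuous on the closure. Ordered data give ordered solutions.

**(S2)** A family of continuous nonnegative distributional solutions that is bounded in $L^m_{\rm loc}$ of an open space-time set is locally bounded and locally equicontinuous there.

A *limit* of solutions always means a locally uniform subsequential limit provided by (S2).

Capital letters denote time integrals: $U(t)=\int_0^tu^m\,ds$, and likewise $V,Y,Z$ for $v,y,z$. If $u$ has datum $\mu$, then (1) gives

$$\Delta U(t)=u(t)-\mu\qquad(0<t<T)$$

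in the sense of distributions. As $t\downarrow0$, we have $U(t)\to0$ in $L^1_{\rm loc}$, and hence $u(t)\to\mu$ vaguely. A function with continuous distributional Laplacian is always identified with its continuous version.

**Lemma 5.** *Let $D$ be continuous on $\overline\Omega_j\times(0,\tau_0]$, with $D_\tau$ and $\Delta D$ continuous on $\Omega_j\times(0,\tau_0]$. Assume that:*

* *$D_\tau\le0$ at every point where $\Delta D\le0$;*
* *$D\le0$ on $\partial\Omega_j\times(0,\tau_0]$;*
* *$D_+\to0$ uniformly as $\tau\downarrow0$.*

*Then $D\le0$.*

*Proof.* Otherwise, for small $\varepsilon>0$, the function $D-\varepsilon\tau$ attains a positive maximum at a point of $\Omega_j\times(0,\tau_0]$. There $D_\tau\ge\varepsilon$, so $\Delta D>0$. A function whose Laplacian is positive near a point cannot have a local maximum at that point. ∎

The next lemma handles measure data. It is a local form of an argument of Pierre [P].

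**Lemma 6.** *Let $u$ have datum $\mu$. Let $0\le f\in L^1_{\rm loc}(M)$, and suppose that $\Delta f+\mu$ is a continuous function. Then $U(t)-f$ is continuous on $M\times(0,T)$, and $(U(t)-f)_+\to0$ locally uniformly as $t\downarrow0$.*

*Proof.* Put $g=\Delta f+\mu$. Then $\Delta(U(t)-f)=u(t)-g$ is continuous, and the time increments of $U(t)-f$ are integrals of $u^m$. This gives joint continuity.

Locally write $g=\Delta p$ with $p$ continuous. The functions $U(t)-f+p$ are subharmonic. As $t\downarrow0$ they decrease to a subharmonic function equal to $p-f$ almost everywhere. This limit is at most $p$ almost everywhere, hence everywhere. Dini's theorem finishes the proof. ∎

Finally, given $a>1$, define $b>1$ by $a^{-1/(m-1)}+b^{-1/(m-1)}=1$. By convexity,

$$\alpha^m+\beta^m\le(\alpha+\beta)^m\le a\alpha^m+b\beta^m\qquad(\alpha,\beta\ge0).\tag{3}$$

## 3. The Gaussian estimate: proof of Theorem 4

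Let $w(t)=\int_0^t(u^m-v^m)\,ds$. Then $w(0)=0$, and $\Delta w=u-v$ for almost every $t$. Hence

$$w_t=\kappa\,\Delta w,\qquad 0\le\kappa(x,t)\le mF(r).$$

The map $t\mapsto w(t)$ is Lipschitz into $L^2_{\rm loc}$ and bounded in $H^2_{\rm loc}$. This justifies the energy identity below, by mollification in time.

Fix $R\ge1$, and put $A=mF(4R)$ and $q=2m'+1$. Constants $C$ in this proof do not depend on $R$. Since $|w|+|\Delta w|\le CF(r)^{m'}$, Caccioppoli's inequality gives

$$A\int_{B_{3R}}|\nabla w(t)|^2\le CF(4R)^{q}\,|B_{4R}|\le Ce^{qL(4R)}.\tag{4}$$

Set
$$\delta=\delta(R)=\frac{R^2}{8qA\,L(4R)},$$
and take $0\le t_1<t_2<T$ with $t_2-t_1\le\delta$. For $t\in[t_1,t_2]$ define

$$\xi=-\frac{(r-R)_+^2}{8A(t_2+\delta-t)},\qquad\text{so that}\qquad \xi_t+2A|\nabla\xi|^2\le0.$$

Let $\eta=\min\{1,(3-r/R)_+\}$ and $\zeta=\eta e^\xi$. Then

$$\begin{aligned}\frac d{dt}\int\zeta^2|\nabla w|^2&=\int(\zeta^2)_t|\nabla w|^2-2\int\kappa\zeta^2(\Delta w)^2-4\int\kappa\zeta\,\Delta w\,\langle\nabla\zeta,\nabla w\rangle\\&\le\int\big((\zeta^2)_t+2A|\nabla\zeta|^2\big)|\nabla w|^2\\&\le4A\int|\nabla\eta|^2e^{2\xi}|\nabla w|^2.\end{aligned}$$

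Where $\nabla\eta\ne0$ we have $r\ge 2R$, so $2\xi\le-R^2/(8A\delta)=-qL(4R)$. Write $\mathcal E(R,t)=\int_{B_R}|\nabla w(t)|^2$. Integrating in time and using (4), we get

$$\mathcal E(R,t_2)\le\mathcal E(4R,t_1)+CR^{-2}.\tag{5}$$

Since $FL$ is nondecreasing, $\int_{4R}^{16R}r\,dr/(FL)\le C\delta(R)$. Thus (2) gives $\sum_k\delta(4^kR)=\infty$.

Starting from any $t<T$, finitely many applications of (5) at radii $R,4R,16R,\dots$ therefore reach time $0$, where $\mathcal E=0$. Hence $\mathcal E(R,t)\le 2CR^{-2}$. Letting $R\to\infty$ gives $\nabla w=0$, so $u-v=\Delta w=0$. ∎

## 4. Reduction to zero data: proof of Theorem 3

### Step 1. If $u$ is pure and $v$ has the same datum, then $U\le V$.

Fix $t\in(0,T)$, and choose $a>1$ and $\sigma>0$ with $\sigma+at<T$. Let $b$ be as in (3). Choose an integer $\ell$ so large that $\delta=t/\ell$ satisfies $T':=t+b\delta<T$.

By Lemma 6 there are $s_j\in(0,\delta)$ with

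$$U(s_j)-V(\sigma)\le1/j\quad\text{on }\overline\Omega_j.$$

Let $\chi_j:[0,T)\to[0,1]$ be continuous, equal to $0$ on $[0,s_j/2]$ and to $1$ on $[s_j,T)$. Let $z_j$ solve the equation in $\Omega_j\times(0,T)$ with initial datum $0$ and lateral datum $\chi_ju$.

By (S1), $z_j\le u$. By dominated convergence, every limit of $(z_j)$ is a null solution below $u$. Since $u$ is pure, every limit is zero. Therefore

$$Z_j(T')\to0\quad\text{in }L^1_{\rm loc}(M).\tag{6}$$

**Claim.** Let $s_j\le s\le t$ and $0<\sigma'<T-a\delta$. If $U(s)-V(\sigma')\le1/j$ on $\overline\Omega_j$, then

$$U(s+\delta)-V(\sigma'+a\delta)\le Z_j(T')+1/j\quad\text{on }\Omega_j.$$

To prove this, consider for $0\le\tau\le\delta$ the function

$$D(\tau)=U(s+\tau)-V(\sigma'+a\tau)-Z_j(s+b\tau)-1/j.$$

It is continuous, and $D(0)\le0$. On $\partial\Omega_j$ we have

$$U(s+\tau)-U(s)=Z_j(s+\tau)-Z_j(s)\le Z_j(s+b\tau),$$

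so $D\le0$ there. With each function evaluated at its own time argument,

$$\Delta D=u-v-z_j,\qquad D_\tau=u^m-av^m-bz_j^m.$$

By (3), $\Delta D\le0$ implies $D_\tau\le0$. Lemma 5 now proves the claim.

Apply the claim with $(s,\sigma')=(s_j,\sigma)$ and let $j\to\infty$. By (6) and $U(\delta)\le U(s_j+\delta)$, we obtain the case $k=1$ of

$$U(k\delta)\le V(\sigma+ka\delta),\qquad k=1,\dots,\ell.$$

To pass from $k$ to $k+1$, apply the claim with $(s,\sigma')=(k\delta,\sigma+ka\delta)$ and again let $j\to\infty$. The case $k=\ell$ reads $U(t)\le V(\sigma+at)$. Letting $\sigma\downarrow0$ and $a\downarrow1$ gives $U(t)\le V(t)$.

By symmetry, two pure solutions with the same datum coincide.

### Step 2. Every solution $u$ lies above a pure solution with the same datum $\mu$.

Take any sequence $s_i\downarrow0$, and functions $\psi_j\in C_c(\Omega_j)$ with $0\le\psi_j\le1$ and $\psi_j=1$ on $\Omega_{j-1}$. Let $v_{ij}$ solve the equation in $\Omega_j\times(s_i,T)$ with initial datum $\psi_ju(s_i)$ and lateral datum $0$. Then $v_{ij}\le u$.

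Let $v_j$ be a limit of $v_{ij}$ as $i\to\infty$, and let $v$ be a limit of $v_j$. By dominated convergence and $u(s_i)\to\mu$, the function $v\le u$ is a solution with datum $\mu$.

To show that $v$ is pure, let $z\le v$ be a null solution. The function $W=V-Z$ is nonnegative and nondecreasing in time, and $\Delta W+\mu=v-z$. Fix $j$ and $\sigma\in(0,T)$. By Lemma 6,

$$e_i:=\max_{\overline\Omega_j}\,(U(s_i)-W(\sigma))_+\to0.$$

For $s_i<\sigma$ and $0\le\tau<T-\sigma$, put

$$D(\tau)=U(s_i)+\int_{s_i}^{s_i+\tau}v_{ij}^m\,ds-W(\sigma+\tau)-e_i.$$

Then $D\le0$ at $\tau=0$ and on $\partial\Omega_j$. Moreover,

$$\Delta D=(1-\psi_j)u(s_i)+v_{ij}+z-v,\qquad D_\tau=v_{ij}^m+z^m-v^m.$$

By the first inequality in (3), Lemma 5 applies, so $D\le0$. Let $i\to\infty$, then $j\to\infty$, then $\sigma\downarrow0$. We obtain $V(\tau)\le V(\tau)-Z(\tau)$. Hence $z=0$, and $v$ is pure.

### Conclusion

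Steps 1 and 2 prove the first part of the theorem. If a solid set contains no nonzero null solution, all its members are pure, so it is a uniqueness class. If it contains a nonzero null solution, it also contains $0$, so it is not a uniqueness class. Finally, the set of pure solutions is solid by definition. ∎

## 5. From integrated bounds to pointwise bounds

**Lemma 7.** *Let $z$ be a nonzero null solution on $(0,T)$. Then there are $T_2<T$, a constant $c>0$ and a continuous function $w$ with*

$$0\le w\le Z(T_2),\qquad0\le\Delta w\le c\,w^{1/m},\tag{7}$$

*and there is a nonzero null solution $y$ on some finite time interval with $y^m\le Cw$.*

*Proof.* After discarding an initial time interval on which $z$ vanishes, we may assume that $Z(t)\not\equiv0$ for all $t>0$.

Fix $0<T_1<T_2<T$. On $[T_1,T_2]$ let $\varphi(t)=\big((T_2-t)/(T_2-T_1)\big)^{m'}$. Then $|\varphi'|$ is a constant multiple of $\varphi^{1/m}$. Define

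$$w=\int_{T_1}^{T_2}|\varphi'|\,Z\,dt=Z(T_1)+\int_{T_1}^{T_2}\varphi z^m\,dt.$$

Then $Z(T_1)\le w\le Z(T_2)$. By Hölder's inequality,

$$0\le \Delta w=\int_{T_1}^{T_2}|\varphi'|\,z\,dt\le c\,w^{1/m}.$$

This proves (7).

Let $\Theta$ solve $\Theta'=c^m\Theta^m$ with $\Theta(0)=4$. Choose $\delta\in(0,T_1]$ such that $\Theta\le8$ on $[0,4\delta]$. Let $y_j$ solve the equation in $\Omega_j\times(0,\infty)$ with initial datum $0$ and lateral datum given by

$$y_j^m=\delta^{-1}\min\{t/\delta,1\}\,w.$$

This datum is nondecreasing in time. By comparison with its time translates, so is $y_j$.

*Upper bound.* Let $D=Y_j-\Theta w$ for $0\le t\le4\delta$. On $\partial\Omega_j$ we have $Y_j\le4w$, so $D\le0$ on the parabolic boundary. Where $\Delta D\le0$ we have $y_j\le c\,\Theta w^{1/m}$, and hence $D_t=y_j^m-\Theta'w\le0$. Lemma 5 gives $Y_j(4\delta)\le8w$. By monotonicity in time,

$$y_j^m\le8w/\delta\qquad\text{for }t\le3\delta.$$

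*Lower bound.* Let $D(\tau)=Z(\tau)-Y_j(2\delta+\tau)$ for $0<\tau\le\delta$. On $\partial\Omega_j$ we have $Z(\tau)\le w\le Y_j(2\delta)$. Lemma 6 with $f=0$ shows that $D_+\to0$ uniformly as $\tau\downarrow0$. Also $\Delta D=z-y_j$ and $D_\tau=z^m-y_j^m$. Lemma 5 gives $Y_j(3\delta)\ge Z(\delta)$.

By dominated convergence, any limit $y$ of $(y_j)$ is a null solution on $(0,3\delta)$. It satisfies $y^m\le8w/\delta$ and $\int_0^{3\delta}y^m\,dt\ge Z(\delta)\not\equiv0$. ∎

## 6. The uniqueness theorems

### Proof of Theorem 1(a)

The set $\mathcal U_F$ is solid. By Theorem 3, it suffices to rule out a nonzero null solution $z\in\mathcal U_F$. Suppose there is one, and take $T_2,w,y$ from Lemma 7.

The function $Z(T_2)$ is nonnegative and subharmonic. Since the Ricci curvature is bounded below, the mean value inequality [LS] bounds its value at $x$ by a uniform constant times its average on $B(x,1)$. Thus $w\le CF(r)^{m'}$, and so

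$$y^{m-1}\le CF(r).$$

By volume comparison, $\log(e+|B_r|)\le Cr$ for $r\ge1$. On the set where $F(r)\le e^r$, the integrand of (2), formed with $CF$ in place of $F$, is therefore at least a positive constant times $1/F$. On the complementary set, $1/F$ is integrable. Hence (2) holds.

Theorem 4, applied to $y$ and $0$, gives $y=0$. This is a contradiction. ∎

### Proof of Theorem 2

Doubling and the Poincaré inequality hold when $\mathrm{Ric}\ge0$. They have the following standard consequences for $R\ge1$; see [SC, Chapter 5].

1. The volume $|B_R|$ grows at most polynomially.
2. The heat kernel satisfies $p_{R^2}(o,x)\ge C^{-1}|B_{2R}|^{-1}$ for $x\in B_{2R}$.
3. Every nonnegative subharmonic function $f$ satisfies $\sup_{B_R}f\le C|B_{2R}|^{-1}\int_{B_{2R}}f$.

By Theorem 3, it suffices to show that there is no nonzero null solution. Suppose there is one, and take $w,y$ from Lemma 7.

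Let $p^j$ be the Dirichlet heat kernel of $\Omega_j$, and put $f_j(s)=\int_{\Omega_j}p^j_s(o,\cdot)\,w$. The outward normal derivative of $p^j_s$ is nonpositive, and $\int p^j_s\le1$. Green's formula, (7) and Hölder's inequality therefore give

$$f_j'\le\int_{\Omega_j}p_s^j\,\Delta w\le c\,f_j^{1/m},\qquad f_j(0+)=w(o).$$

Hence $f_j(s)\le C(1+s)^{m'}$, uniformly in $j$. Letting $j\to\infty$, we get

$$\int_Mp_s(o,\cdot)\,w\le C(1+s)^{m'}.$$

Take $s=R^2$. Since $w$ is subharmonic, facts 2 and 3 give $\sup_{B_R}w\le CR^{2m'}$. Thus $y^{m-1}\le C(1+r)^2$.

For $F=C(1+r)^2$, fact 1 gives $L(r)=O(\log r)$. Condition (2) holds because $\int^\infty dr/(r\log r)=\infty$. Theorem 4 gives $y=0$, a contradiction. ∎

## 7. Nonuniqueness: proof of Theorem 1(b)

Let $M=\mathbb H^n$ and $N=n-1$, and let $G$ be the Green operator. Assume $\int_0^\infty dr/F<\infty$, and put $F_1(r)=F((r-1)_+)$.

### A harmonic function with a Cantor boundary measure

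**Lemma 8.** *There is a positive harmonic function $h$ on $\mathbb H^n$ with $h\le F_1(r)^{m'}$ and $G[h^{1/m}](o)<\infty$.*

*Proof.* **The densities.** Put $H_i=F_1(i\log2)^{m'}$, so that $\sum_iH_i^{-1/m'}<\infty$. Define $d_0=1$ and

$$d_{i+1}=\begin{cases}2^Nd_i&\text{if }2^Nd_i\le H_{i+1},\\ d_i&\text{otherwise.}\end{cases}$$

The sequence $d_i$ is nondecreasing, and $d_i\le H_i$. With $\rho=2^{-N/m'}<1$, in both cases

$$d_{i+1}^{-1/m'}\le\rho\,d_i^{-1/m'}+\rho^{-1}H_{i+1}^{-1/m'}.$$

Summing over finitely many $i$ and absorbing the first term on the right, we obtain

$$\sum_id_i^{-1/m'}<\infty.\tag{8}$$

**The measure.** We define nested unions $E_i$ of closed dyadic cubes of side $2^{-i}$, starting with $E_0=[0,1]^N$. In each cube of $E_i$, keep all $2^N$ children if $d_{i+1}=d_i$, and keep exactly one child otherwise. Then $E_i$ consists of $2^{Ni}/d_i$ cubes.

For $l\ge i$, normalized Lebesgue measure on $E_l$ gives each cube of $E_i$ the mass $2^{-Ni}d_i$. Take a weak subsequential limit as $l\to\infty$, and transfer it to the unit sphere $S^N$ by a bi-Lipschitz embedding of $[0,1]^N$. Call the resulting probability measure $\nu$, and set

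$$g_i(\theta)=2^{Ni}\,\nu\{\omega:|\omega-\theta|\le2^{1-i}\},\qquad\theta\in S^N.$$

A ball of radius $2^{2-i}$ meets the images of a bounded number of cubes of $E_i$. Hence $g_i\le Cd_i$. Also, $g_i$ vanishes outside the closed $2^{1-i}$-neighbourhood of the image of $E_i$, which has measure at most $C/d_i$. Therefore

$$g_i\le Cd_i,\qquad\int_{S^N}g_i^{1/m}\,d\theta\le Cd_i^{-1/m'}.\tag{9}$$

**The Poisson integral.** In polar coordinates about $o$, the Poisson kernel is

$$P(r,\theta;\omega)=(\cosh r-\sinh r\;\theta\cdot\omega)^{-N}=e^{Nr}\Big(1+\tfrac14(e^{2r}-1)|\theta-\omega|^2\Big)^{-N}.$$

For $k\log2\le r<(k+1)\log2$, using $|\theta-\omega|\le2$, we get

$$P\le C\,2^{Nk}\min\{1,(2^k|\theta-\omega|)^{-2N}\}\le C\sum_{i=0}^k2^{-N(k-i)}\,2^{Ni}\,\mathbf 1_{\{|\theta-\omega|\le2^{1-i}\}}.$$

For these $r$, the positive harmonic function $h=\int P\,d\nu$ thus satisfies

$$h(r,\theta)\le C\sum_{i=0}^k2^{-N(k-i)}g_i(\theta).$$

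By (9), $h\le Cd_k\le CF_1(r)^{m'}$. By the subadditivity of $s\mapsto s^{1/m}$, together with (9) and (8),

$$\int_0^\infty\!\!\int_{S^N}h^{1/m}\,d\theta\,dr\le C\sum_{k\ge0}\sum_{i\le k}2^{-N(k-i)/m}\,d_i^{-1/m'}<\infty.$$

The Green function with pole $o$ is a constant multiple of $\int_r^\infty(\sinh s)^{-N}ds$. Its product with the volume density $(\sinh r)^N$ is bounded. Hence $G[h^{1/m}](o)<\infty$. Dividing $h$ by a constant completes the proof. ∎

### The null solution

Let $z_j$ solve the equation in $\Omega_j\times(0,\infty)$ with initial datum $0$ and lateral datum given by $z_j^m=\min\{t,1\}\,h$. Since $h^{1/m}$ is a stationary solution, $z_j\le h^{1/m}$.

Put $K(t)=\int_0^t\min\{s,1\}\,ds$. Then $Z_j(t)=K(t)h$ on $\partial\Omega_j$, and $\Delta Z_j(t)=z_j(t)\le h^{1/m}$. The Green representation formula in $\Omega_j$ gives

$$Z_j(t)\ge K(t)\,h-G[h^{1/m}].$$

Let $z$ be a limit of $(z_j)$. It is a null solution on $(0,\infty)$, and $Z$ satisfies the same lower bound. Moreover, $z^m\le h$, so $z^{m-1}\le F_1(r)\le F(r)$.

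A Green potential that is not identically infinite has no positive harmonic minorant. Hence $Z(t)\not\equiv0$ for every $t>0$. This proves the first assertion of Theorem 1(b).

Since $F_1(r(x'))\le F(r(x))$ for $x'\in B(x,1)$, we also have $z\in\mathcal U_F$ on $(0,\infty)$.

### Arbitrary data

Let $v\in\mathcal U_F$ be a solution on $(0,T)$ with datum $\mu$. Take $s_j\downarrow0$. Let $u_j$ solve the equation in $\Omega_j\times(s_j,T)$ with datum $\max\{v,z\}$ on the parabolic boundary. By (S1), $u_j\ge z$.

For $a,b$ as in (3) and $s_j+a\tau<T$, put

$$D(\tau)=\int_{s_j}^{s_j+\tau}u_j^m\,ds-\int_{s_j}^{s_j+a\tau}v^m\,ds-\int_{s_j}^{s_j+b\tau}z^m\,ds.$$

Then $D\le0$ on the parabolic boundary. Since $u_j(s_j)\le v(s_j)+z(s_j)$,

$$\Delta D\ge u_j-v-z,\qquad D_\tau=u_j^m-av^m-bz^m.$$

Lemma 5 and (3) give

$$\int_{s_j}^{s_j+\tau}u_j^m\,ds\le V(s_j+a\tau)+Z(s_j+b\tau).\tag{10}$$

The solution $z$ is global, and $a$ may be taken arbitrarily close to $1$. So (10) and (S2) provide a limit $u\ge z$ on all of $M\times(0,T)$. It satisfies

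$$U(\tau)\le V(a\tau)+Z(b\tau)\qquad\text{whenever }a\tau<T.\tag{11}$$

Extend $u_j$ by zero for $t<s_j$. Applying (10) with small $\tau$ shows that $u_j^m\to u^m$, and hence $u_j\to u$, in $L^1_{\rm loc}(M\times[0,T))$. Also $u_j(s_j)\to\mu$ vaguely, because $0\le u_j(s_j)-v(s_j)\le z(s_j)$. Therefore $u$ has datum $\mu$, and $u\in\mathcal U_F$ by (11).

Finally, repeat this construction with $z$ replaced by the global null solution

$$z_\lambda(x,t)=\lambda\, z(x,\lambda^{m-1}t),\qquad\lambda\ge1,$$

which also belongs to $\mathcal U_F$. We obtain solutions $u_\lambda\in\mathcal U_F$ with datum $\mu$ and

$$U_\lambda(t)\ge\lambda Z(\lambda^{m-1}t)\ge\lambda Z(t).$$

Since $Z(t)\not\equiv0$, the family $U_\lambda(t)$ is unbounded in $L^1_{\rm loc}$ as $\lambda\to\infty$. So infinitely many of the $u_\lambda$ are distinct. ∎
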